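\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
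\numberwithin{equation}{section}

\begin{document}

\title[Representation of integers by forms]{On the representation of integers by forms in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D45, Secondary 11D57, 11E76, 11J97}
\keywords{decomposable forms, paucity, Vojta's inequality}

\begin{abstract}
Let $F$ be an integral decomposable form of finite type, of degree $d$ in $n$ variables, which is not a multiple of a power of a binary quadratic form. We prove that $F$ represents $C_FZ^{n/d}+O(Z^{n/d-\delta})$ integers of absolute value at most $Z$, with $C_F$ and $\delta$ positive. Behind this lies a general principle: a polynomial map which is generically finite-to-one on vectors of polynomials of some positive degree is injective, up to its affine symmetries, on almost all integer points of a large box. The proofs rely on Vojta's height inequality, which is the main theorem of a recent preprint of OpenAI.
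\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a form of degree $d$ in $n\ge2$ variables with integer coefficients. For $Z\ge1$ write $R_F(Z)$ for the number of non-zero integers in $[-Z,Z]$ which are values of $F$ on $\bZ^n$. Put
\[
N_F(Z)=|\{x\in\bZ^n:|F(x)|\le Z\}|,\qquad A_F=\operatorname{vol}\{x\in\bR^n:|F(x)|\le1\}.
\]
When $d>n$ one expects $N_F(Z)$ to be about $A_FZ^{n/d}$, which is small compared with $Z$. It is then natural to ask whether two points seldom give the same value unless a symmetry of $F$ forces them to do so.

For binary forms of degree at least $3$ and non-zero discriminant the answer is known. Mahler \cite{Mah} found the asymptotic behaviour of $N_F(Z)$ for irreducible $F$ in 1933, and in 1938 Erd\H{o}s and Mahler \cite{EM} showed that $R_F(Z)\gg Z^{2/d}$. Hooley \cite{Ho1}, \cite{Ho2} obtained an asymptotic formula for $R_F(Z)$ for irreducible cubic forms. The general case is due to Stewart and Xiao \cite{SX}, who used the determinant method of Heath-Brown \cite{HB1} and Salberger \cite{Sal} to prove that $R_F(Z)\sim W_FA_FZ^{2/d}$, where $W_F$ is a rational number determined by the automorphisms of $F$.

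In three or more variables the determinant method needs the degree to be large. Browning and Heath-Brown \cite{BH} treated sums of three $d$-th powers for $d\ge33$, a range which Salberger later widened, and Salberger and Wooley \cite{SW} treated sums of $n$ positive $d$-th powers for $d\ge(2n-1)^{4n}$. For small degrees see Maynard's survey \cite{May}.

The closest relatives of binary forms are the \emph{decomposable} forms, those which split into linear factors over $\bC$. Such a form is of \emph{finite type} if $N_F(Z)$ is finite for every $Z$. Schmidt \cite{Sch} determined which norm forms have this property. In 2001 Thunder \cite[Theorems 2 and 3]{Thu} proved that if $F$ is of finite type and $d>n$ then $A_F$ is finite and
\begin{equation}\label{thunder}
N_F(Z)=A_FZ^{\frac nd}+O_F\big(Z^{\frac nd-\delta}\big)
\end{equation}
for some $\delta>0$. The known bounds for the number of solutions of $F(x)=h$, such as Evertse's \cite{Ev}, grow exponentially with the number of prime factors of $h$, so they do not lead from \eqref{thunder} to a formula for $R_F(Z)$. We obtain such a formula with no condition on the degree, the multiplicities of the factors or the splitting field.

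\begin{theorem}\label{T1}
Let $F$ be a decomposable form of finite type with integer coefficients, of degree $d$ in $n\ge2$ variables. Suppose that $F$ is not a constant multiple of a power of a binary quadratic form. Then there are positive numbers $C_F$ and $\delta$, depending on $F$, such that
\begin{equation}\label{main}
R_F(Z)=C_FZ^{\frac nd}+O_F\big(Z^{\frac nd-\delta}\big).
\end{equation}
\end{theorem}

The exception is necessary, since the values of a definite binary quadratic form have density zero.

Our method applies to arbitrary polynomials. By a \emph{polynomial map} we mean a vector $f=(f_1,\dots,f_k)$ of elements of $\bZ[x_1,\dots,x_n]$. Let $\Aut f$ be the group of invertible affine maps $A$ of $\bQ^n$ with $f\circ A=f$, and call two points \emph{equivalent} if they lie in the same orbit of $\Aut f$. Let $\PP_e$ be the affine space, of dimension $n(e+1)$, of vectors $Y=(Y_1,\dots,Y_n)$ of polynomials in $t$ of degree at most $e$. We say that $f$ is \emph{rigid} if, for some $e\ge1$, a general $Y$ in $\PP_e(\bC)$ is determined by $f(Y)$ up to finitely many possibilities. If $f'$ denotes the Jacobian matrix of $f$, it is the same to ask that there be $e_0\ge1$ and $Y_0\in\PP_{e_0}(\bC)$ such that
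\begin{equation}\label{rigid}
f'(Y_0)V\ne0\quad\text{for all non-zero }V\in\PP_{e_0}(\bC).
\end{equation}
Thus rigidity is witnessed by the rank of a single matrix. Our second theorem shows that this is all one needs to know. We write $|x|$ for the maximum norm.

\begin{theorem}\label{T2}
Let $f$ be a rigid polynomial map in $n$ variables. Then $\Aut f$ is finite, and there is a positive number $\delta$ with the following property. For $B\ge1$ and for all but $O_f(B^{n-\delta})$ of the points $x\in\bZ^n$ with $|x|\le B$, every $y\in\bZ^n$ with $|y|\le B$ and $f(y)=f(x)$ is equivalent to $x$.
\end{theorem}

Our proofs depend on Vojta's height inequality \cite{Voj}, a proof of which is given in the preprint \cite{OAI} of December 2026. We use it only for rational points over $\bQ$, in the form stated as Lemma \ref{vojta}, and we have not verified its proof. A reader who does not wish to rely on \cite{OAI} should regard our theorems as consequences of that case of Vojta's main conjecture.

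The idea is to write $x$ in a base $\tau$ which is a small power of $B$, so that $x=Y(\tau)$ for a vector $Y$ of polynomials with small coefficients. An argument in the manner of Siegel \cite{Sie} shows that, at most points $y$, the fibre of $f$ has no short integer tangent vector. In Peyre's language \cite{Pey} this is a statement about slopes. We then apply Vojta's inequality to a fibre power, a device due to Caporaso, Harris and Mazur \cite{CHM}; see also McKinnon \cite{McK}, who used Vojta's conjecture to count points. It follows that, as $\tau$ varies, most solutions of $f(y)=f(Y(\tau))$ come from polynomial identities $f(X)=f(Y)$. These identities are classified by the method of Grauert and M\"ulich \cite{GM}.

We next describe $C_F$. For the forms in the following theorem $\Aut F$ consists of linear maps. For non-zero $x\in\bZ^n$ put
\[
\nu(x)=|\{A\in\Aut F:Ax\in\bZ^n\}|.
\]

\begin{theorem}\label{T3}
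Let $F$ be a form as in Theorem \ref{T1}, or else a form which is rigid and definite. Then $1/\nu$ has a positive mean value $W_F$ on $\bZ^n\setminus\{0\}$, and \eqref{main} holds with $C_F=W_FA_F$. If $F$ is rigid then $W_F$ is rational.
\end{theorem}

For binary forms of non-zero discriminant $W_F$ is the number tabulated in \cite{SX}, where a better error term is obtained. For most norm forms it is very simple.

\begin{corollary}\label{C1}
Let $K$ be a number field of degree $d$ which is not Galois over $\bQ$ and has no subfields other than $\bQ$ and $K$. Let $2\le n<d$, let $\omega_1,\dots,\omega_n$ be linearly independent integers of $K$ and put
\[
F(x)=N_{K/\bQ}(\omega_1x_1+\dots+\omega_nx_n).
\]
Then \eqref{main} holds with $C_F=A_F$ if $d$ is odd and with $C_F=A_F/2$ if $d$ is even.
\end{corollary}

For $n=2$ and $d=3$ this is the formula of Hooley \cite{Ho1}. To illustrate the scope of Theorem \ref{T2} we also check its hypothesis for non-singular systems.

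\begin{corollary}\label{C2}
Let $k<n$ and let $f=(f_1,\dots,f_k)$ be a polynomial map whose leading forms $F_1,\dots,F_k$ have positive degrees $d_1,\dots,d_k$. Suppose that the Jacobian matrix of $F_1,\dots,F_k$ has rank $k$ at each of their non-zero common complex zeros, and that
\begin{equation}\label{subcritical}
d_1+\dots+d_k>n.
\end{equation}
Then $f$ is rigid, and so the conclusion of Theorem \ref{T2} holds.
\end{corollary}

In particular \eqref{main} holds for non-singular definite forms with $d>n$. The power sums of degrees $1,\dots,k$ in $n$ variables satisfy the hypotheses when $k<n<k(k+1)/2$. If $d_1+\dots+d_k<n$ then the conclusion of Theorem \ref{T2} fails, by the pigeonhole principle. We prove nothing about the case of equality, which includes sums of three cubes. Finally we note that \eqref{main} can fail for an indefinite non-singular form, since $x_1^3x_2+x_2^3x_3+x_3^3x_1$ takes the value $h$ at $(h,0,1)$.

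\section{Preliminary lemmas}

We begin with Vojta's inequality. We write $h_L$ for a logarithmic height attached to $L$ and $\lambda_{D,v}$ for a local Weil function of $D$ at the place $v$.

\begin{lemma}\label{vojta}
Let $X$ be a smooth projective variety over $\bQ$, let $D$ be a normal crossings divisor and $L$ a big divisor on $X$, and let $\ep>0$. Then for all $P\in X(\bQ)$ outside a proper Zariski closed subset of $X$,
\[
\lambda_{D,\infty}(P)+h_{K_X}(P)\le\ep h_L(P)+O(1).
\]
\end{lemma}

This follows from Theorem A of \cite{OAI}, which is the stronger inequality with truncated counting function for points of bounded degree.

The determinant of a lattice is its covolume in its real span, and the zero lattice has determinant $1$.

\begin{lemma}\label{tangent}
Let $W$ be a closed subvariety of $\bA^N$ which is defined and irreducible over $\bQ$, and let $\ep>0$. There is a dense smooth open subset $W^\circ$ of $W$ with the following property. Let $z\in W^\circ\cap\bZ^N$ and let $R_i\ge\max(1,|z_i|)$ for $1\le i\le N$. Then the determinant of the lattice $T_zW\cap\bZ^N$ with respect to the quadratic form $\sum v_i^2/R_i^2$ is $O_{W,\ep}((\max_i R_i)^\ep)$.
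\end{lemma}

\begin{proof}
We may suppose that $r=\dim W$ is positive and that $W(\bQ)$ is Zariski dense, so that $W$ is geometrically irreducible. Let $X$ be a resolution of the closure of $W$ in $(\bP^1)^N$, let $D_i$ be the pull-back of $\infty$ under the $i$-th coordinate and put $L=\sum D_i$. Then $L$ is big. We choose $X$ so that the support $D$ of $L$ has simple normal crossings. Let $W^\circ$ be a dense open set over which $X\to W$ is an isomorphism and which avoids the exceptional set of Lemma \ref{vojta}, taken with $\ep/N$ in place of $\ep$.

The form $dz_i$ is a global section of $\Omega_X^1(\log D)\otimes\mathcal O(D_i)$. Hence, for a set $I$ of $r$ indices, $\omega_I=\bigwedge_{i\in I}dz_i$ is a global section of $K_X+D+\sum_{i\in I}D_i$. Fix an adelic metric on $K_X$. Then
\begin{equation}\label{local}
\log\|\omega_I(z)\|_v\le\lambda_{D,v}(z)+\sum_{i\in I}\log^+|z_i|_v+c_v,
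\end{equation}
with constants $c_v$ which vanish for almost all $v$. Since $D\le L$ and $z$ is integral, the right side of \eqref{local} at a prime $p$ is at most a constant $c_p'$, and we may take $c'_p=0$ for almost all $p$.

Let $\xi$ be the exterior product of a basis of $T_zW\cap\bZ^N$. The numbers $\omega_I(\xi)$ are the Pl\"ucker coordinates of a primitive lattice, so they are coprime integers. With the dual metric we have $|\omega_I(\xi)|_v=\|\omega_I(z)\|_v\|\xi\|_v$, and so $\log\|\xi\|_p\ge-c_p'$ for each $p$. Since $h_{K_X}(z)=\sum_v\log\|\xi\|_v$, we get $\log\|\xi\|_\infty\le h_{K_X}(z)+O(1)$. By \eqref{local} and Lemma \ref{vojta},
\[
\log\frac{|\omega_I(\xi)|}{\prod_{i\in I}R_i}\le\lambda_{D,\infty}(z)+h_{K_X}(z)+O(1)\le\frac\ep N\sum_{i=1}^N\log R_i+O(1).
\]
The square of the determinant is the sum over $I$ of the squares of the quotients on the left, and the lemma follows.
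\end{proof}

We now fix notation for the rest of the paper. Given a positive integer $e$ and a large number $B$, define $T$ by
\[
B=T^{e+1-\frac1{4n}}.
\]
Let $\B$ be the set of $x\in\bZ^n$ with $|x|\le B$. Let $\Y$ be the set of $Y\in\PP_e(\bZ)$ in which the coefficients of $t^e$ are at most $2T^{1-1/(4n)}$ in absolute value and all other coefficients are at most $2T$ in absolute value. Then $|\Y|\ll B^n$. Except in Lemma \ref{siegel}, $\tau$ denotes an integer with $T\le\tau\le2T$. Implied constants may depend on $e$ and on the fixed polynomials under discussion, but never on $B$ or on the choice of $Y$ in $\Y$.

Let $f$ and $\phi=(\phi_1,\dots,\phi_l)$ be polynomial maps in $n$ variables. We call $y\in\B$ \emph{good} for $(f,\phi)$ if every lattice $\Lambda\subset\bZ^n$ with $f'(y)\Lambda=0$ and $\phi'(y)\Lambda\ne0$ satisfies
\begin{equation}\label{good}
\det\Lambda\ge B^{\rank\Lambda}\,T^2.
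\end{equation}
For $Y\in\Y$ let $S(Y)$ be the set of pairs $(\tau,y)$ with $y$ good and $f(y)=f(Y(\tau))$.

\begin{lemma}\label{curve}
Let $\psi$ be one of $\phi_1,\dots,\phi_l$. There is a number $D$ such that, whenever $T\ge D$ and $Y\in\Y$, some non-zero polynomial in $\bQ[t,u]$ of degree at most $D$ vanishes at $(\tau,\psi(y))$ for all $(\tau,y)\in S(Y)$.
\end{lemma}

\begin{proof}
Suppose not. Then for each positive integer $D$ there is a counterexample $T_D,Y_D$ with $T_D\ge D$; put $S_D=S(Y_D)$. Fix a non-principal ultrafilter on the positive integers, to which the words ``almost all $D$'' will refer, and let $\bQ^*$ be the corresponding ultrapower of $\bQ$.

Let $k$ be a countable subfield of $\bQ^*$. We claim that there is a sequence of points, one from each $S_D$, whose class $(\tau,y)$ is such that $\tau$ and $\psi(y)$ are algebraically independent over $k$. List the non-zero elements of $k[t,u]$ as $Q_1,Q_2,\dots$, and represent $Q_j$ by non-zero polynomials $Q_{j,D}\in\bQ[t,u]$ of degree at most $\deg Q_j$. Let $j(D)$ be the largest $j\le D$ with $\deg(Q_1\cdots Q_j)\le D$. By assumption there is a point of $S_D$ at whose image none of $Q_{1,D},\dots,Q_{j(D),D}$ vanishes. Since $j(D)$ tends to infinity, the claim follows.

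Let $a$ be the class of the coefficient vectors of the $Y_D$, and put $m=n(e+1)+1$. Apply the claim $m$ times to obtain
\[
z=(a,\tau_1,y_1,\dots,\tau_m,y_m)\in(\bQ^*)^N
\]
such that each $\psi(y_i)$ is transcendental over the field generated by the coordinates which precede $y_i$. Let $W$ be the variety defined by the prime ideal of polynomials over $\bQ$ vanishing at $z$, and let $z_D\in\bZ^N$ be the chosen representatives of $z$. Any given dense open subset of $W$ contains $z_D$ for almost all $D$. For each $i$ there is a derivation of $\bQ(z)$ which kills the coordinates preceding $y_i$ but not $\psi(y_i)$. It is a rational vector field on $W$. So for almost all $D$ the lattice $\Lambda=T_{z_D}W\cap\bZ^N$ contains a vector whose coordinates preceding $y_i$ vanish and whose $y_i$-part is not killed by $\psi'(y_i)$. Fix such a $D$ and drop it from the notation.

For each of the blocks $a,\tau_1,y_1,\dots,\tau_m,y_m$, take the vectors of $\Lambda$ which vanish in all earlier blocks and project them to that block. Assign the weight $R=2T$ to the coordinates of $a$ and to the $\tau_i$, and the weight $R=B$ to the coordinates of the $y_i$. The blocks are orthogonal and orthogonal projection does not increase volume. Hence the weighted determinant of $\Lambda$ is at least the product of the weighted determinants of the projected lattices.

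The block $a$ contributes at least $(2T)^{-n(e+1)}$, and each $\tau_i$ at least $(2T)^{-1}$. The equations $f(y_i)=f(Y(\tau_i))$ hold on $W$, so the lattice in the block $y_i$ is killed by $f'(y_i)$. It is not killed by $\psi'(y_i)$, so by \eqref{good} it contributes at least $T^2$. The product is therefore $\gg T^{m-n(e+1)}=T$. By Lemma \ref{tangent} it is $O(T^{1/2})$ for almost all $D$. This is a contradiction.
\end{proof}

\begin{lemma}\label{sections}
Suppose that $\phi$ has degree at most $g$, where $g$ is $1$ or $2$. There is a number $\gamma>0$ with the following property. For each $Y\in\Y$ there are $O(1)$ vectors $\Phi\in\bQ[t]^l$ of degree less than $g(e+1)$ such that, apart from $O(T^{1-\gamma})$ values of $\tau$, every $(\tau,y)\in S(Y)$ satisfies $\phi(y)=\Phi(\tau)$ for one of these $\Phi$.
\end{lemma}

\begin{proof}
We use Heath-Brown's bound \cite[Theorem 15]{HB2} for an absolutely irreducible $Q\in\bZ[t,u]$ of bounded degree. Let $B_1,B_2\ge2$ and let $M$ be the largest value at $(B_1,B_2)$ of a monomial occurring in $Q$. Then $Q$ has
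\begin{equation}\label{HB}
O_\ep\Big(M^\ep\exp\Big(\frac{\log B_1\log B_2}{\log M}\Big)\Big)
\end{equation}
integer zeros with $|t|\le B_1$ and $|u|\le B_2$. The power of the logarithm of the height of $Q$ which appears in \cite{HB2} may be omitted. Indeed, if there are more than $(\deg Q)^2$ such zeros then they determine $Q$ up to a constant, and by Cramer's rule we may take its height to be $(B_1B_2)^{O(1)}$.

It suffices to treat one component $\psi$ of $\phi$. Put $\kappa=g(e+1-1/(4n))$, so that $\psi(y)\ll T^\kappa$, and split the polynomial of Lemma \ref{curve} into absolutely irreducible factors. A factor which does not involve $u$, or which is not proportional to a polynomial over $\bQ$, accounts for $O(1)$ values of $\tau$. Any other factor is either proportional to $u-\Phi(t)$ with $\Phi\in\bQ[t]$ and $\deg\Phi<g(e+1)$, or contains a monomial divisible by $u^2$, $tu$ or $t^{g(e+1)}$. In the latter case $M\gg T^{g(e+1)}$, and \eqref{HB} gives $O(T^{\kappa/(g(e+1))+\ep})$ zeros. Since $\kappa<g(e+1)$, the result follows.
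\end{proof}

A subset of $\bQ^N$ is \emph{thin} if it lies in $\pi(X(\bQ))$ for a morphism $\pi:X\to\bA^N$ over $\bQ$ whose generic fibre is finite and has no point over the function field of $\bA^N$. Here $X$ may be reducible, so proper closed subsets are thin, as are finite unions of thin sets. By a theorem of Cohen \cite{Coh}, see also \cite[Chapter 13]{Ser}, a thin set contains $O(T^{N-1/2}\log T)$ integer points of norm at most $2T$.

\begin{lemma}\label{sampling}
Let $0<\gamma\le1/5$, fix a thin subset $\Omega$ of $\PP_e(\bQ)$ and let $\E\subset\B$. If for each $Y\in\Y\setminus\Omega$ there are $O(T^{1-\gamma})$ values of $\tau$ with $Y(\tau)\in\E$, then $|\E|\ll B^nT^{-\gamma}$.
\end{lemma}

\begin{proof}
Given $x\in\B$ and $\tau$, divide each coordinate of $x$ by $\tau^e$ and write the remainder in base $\tau$. This gives $Y\in\Y$ with $Y(\tau)=x$. Hence there are $\gg T|\E|$ pairs $(Y,\tau)$ with $Y(\tau)\in\E$. On the other hand $|\Y\cap\Omega|\ll B^nT^{-1/4}\log T$, so the number of such pairs is $O(B^nT^{3/4}\log T+B^nT^{1-\gamma})$.
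\end{proof}

The next two lemmas will show that most points are good. They do not use Lemma \ref{vojta}.

\begin{lemma}\label{siegel}
Let $M$ be a $k\times N$ matrix over $\bZ[t]$ whose entries have degree at most $\Delta$ and coefficients at most $H$ in absolute value, where $H\ge1$. Let $a$ and $b$ be positive integers, and suppose that $MV\ne0$ for all non-zero $V\in\bQ[t]^N$ of degree less than $a+b$. Then for all but $O(1)$ positive integers $\tau$, every non-zero $v\in\bZ^N$ with $M(\tau)v=0$ satisfies
\[
|v|\gg\tau^{a+1}H^{-1-Na/b}.
\]
The implied constants depend only on $k,N,\Delta,a$ and $b$.
\end{lemma}

\begin{proof}
Consider row vectors $\sigma=\sum_{i=1}^{\Delta+a+b}\sigma_it^{-i}$ with $\sigma_i\in\bQ^k$, and write $\sigma M=\sum_jc_j(\sigma)t^{-j}$. On taking the coefficient of $t^{-1}$ in $\sigma MV$, we see that $\sigma\mapsto(c_1,\dots,c_{a+b})$ is the transpose of the map $V\mapsto MV$ on vectors of degree less than $a+b$. It is therefore surjective.

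Let $\Sigma$ be the space on which $c_1,\dots,c_a$ vanish. It is defined by $Na$ equations with coefficients of size at most $H$, so its lattice of integer points has determinant $O(H^{Na})$. All successive minima of this lattice are at least $1$. By Minkowski's second theorem, the integer vectors of $\Sigma$ of norm $O(H^{Na/b})$ span a subspace $\Sigma'$ of codimension at most $b-1$ in $\Sigma$.

For $\sigma\in\Sigma$ put $\rho_\sigma=\sum_{j>a}c_j(\sigma)t^{-j}$. We claim that the $\rho_\sigma$ with $\sigma\in\Sigma'$ span $\bQ(t)^N$. Otherwise there is a vector $w\in\bQ[t^{-1}]^N$ with non-zero constant term such that $\rho_\sigma w=0$ on $\Sigma'$. The coefficients of $t^{-a-1},\dots,t^{-a-b}$ in $\rho_\sigma w$ form a triangular system in $c_{a+1},\dots,c_{a+b}$. By surjectivity they are $b$ independent linear forms on $\Sigma$, so they cannot all vanish on $\Sigma'$. This proves the claim.

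Choose $N$ integer vectors $\sigma\in\Sigma$ of norm $O(H^{Na/b})$ for which the $\rho_\sigma$ are independent over $\bQ(t)$. Their determinant has $O(1)$ zeros. If $\tau$ is not one of these and $v$ is as in the statement, then $\rho_\sigma(\tau)v\ne0$ for one of the chosen $\sigma$. Now $\sigma M-\rho_\sigma$ has entries in $\bZ[t]$ and $M(\tau)v=0$, so $\rho_\sigma(\tau)v$ is an integer. Thus
\[
1\le|\rho_\sigma(\tau)v|\ll H^{1+Na/b}\tau^{-a-1}|v|.\qedhere
\]
\end{proof}

\begin{lemma}\label{kernels}
Let $M$ be a matrix over $\bZ[x_1,\dots,x_n]$ and let $g$ and $e_0$ be positive integers. Suppose that for some $Y_0\in\PP_{e_0}(\bC)$ the kernel of $M(Y_0)$ contains no non-zero polynomial vector of degree at most $ge_0$. Let $s$ be a positive integer and put $e=2se_0$.
\begin{enumerate}
\item[(i)] For $Y$ outside a proper closed subset of $\PP_e$ defined over $\bQ$, the kernel of $M(Y)$ contains no non-zero polynomial vector of degree less than $ge+2s$.
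\item[(ii)] If $s$ is sufficiently large then, for all but $O(B^nT^{-1/5})$ points $y\in\B$, every non-zero integer vector $v$ with $M(y)v=0$ satisfies $|v|\ge B^gT^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (i) says that a linear map, whose entries are polynomials over $\bQ$ in the coefficients of $Y$, is injective. So it is enough to verify it for $Y=Y_0(t^{2s})$. Write a vector in the kernel as $\sum_{0\le j<2s}t^jV_j(t^{2s})$. Then $M(Y_0)V_j=0$ for each $j$, so each non-zero $V_j$ has degree at least $ge_0+1$. This proves (i).

For $Y\in\Y$ outside this closed subset, apply Lemma \ref{siegel} to $M(Y)$ with $a=ge+s$ and $b=s$. We have $a/b=2ge_0+1$ and $H\ll T^{\deg M}$. So, for all but $O(1)$ values of $\tau$, the non-zero integer vectors in the kernel of $M(Y(\tau))$ have norm $\gg T^{ge+s-C}$, where $C$ does not depend on $s$. If $s>C+g+3$, this exceeds $B^gT^3$ for large $B$. Now (ii) follows from Lemma \ref{sampling}.
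\end{proof}

\section{Rigidity and the automorphism group}

Let $a_{ij}$, for $1\le i\le n$ and $0\le j\le e$, be indeterminates, and let $\bK$ be the field which they generate over $\bQ$. Let $\BY\in\PP_e(\bK)$ be the generic vector, with entries $\sum_ja_{ij}t^j$. Consider the following $ne+1$ derivations of $\bK(t)$:
\begin{equation}\label{derivations}
\frac{\partial}{\partial a_{ij}}-t\frac{\partial}{\partial a_{i,j-1}}\quad(j\ge1),\qquad
\frac{\partial}{\partial t}-\sum_{i}\sum_{j\ge1}ja_{ij}\frac{\partial}{\partial a_{i,j-1}}.
\end{equation}
They kill the entries of $\BY$, and they map $\bK[t]$ to itself, raising degrees by at most $1$.

\begin{lemma}\label{descent}
An element of $\bK(t)$ which is killed by the derivations \eqref{derivations} lies in $\bQ(\BY)$. If $w$ is a vector over $\bQ[x_1,\dots,x_n]$ with coprime entries, then $w(\BY)$ has coprime entries in $\bK[t]$ and has degree $e\deg w$.
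\end{lemma}

\begin{proof}
The entries of $\BY$ are algebraically independent, and $\bQ[a_{ij},t]$ is a polynomial ring over $\bQ[\BY]$ in the $ne+1$ variables $t$ and $a_{ij}$ with $j\ge1$. The derivations \eqref{derivations} are linearly independent, so they span the derivations of $\bK(t)$ over $\bQ(\BY)$. This gives the first assertion. The entries of $w(\BY)$ remain coprime in $\bQ[a_{ij},t]$, and hence in $\bK[t]$ by Gauss's lemma. The degree is found by looking at leading terms.
\end{proof}

\begin{lemma}\label{identities}
Suppose that $f$ satisfies \eqref{rigid} and that $e$ is a multiple of $2e_0$. Then $\Aut f$ is finite. Moreover, for $Y$ outside a thin subset of $\PP_e(\bQ)$, every $X\in\PP_e(\bQ)$ with $f(X)=f(Y)$ is of the form $AY$ with $A\in\Aut f$.
\end{lemma}

\begin{proof}
By Lemma \ref{kernels}(i) with $M=f'$ and $g=1$, the kernel of $f'(\BY)$ contains no non-zero vector of degree at most $e+1$. In particular the coefficients of $f(\BY)$ generate a field of transcendence degree $n(e+1)$ over $\bQ$. Let $X$ be a point of $\PP_e$ over any extension of $\bK$, with $f(X)=f(\BY)$. The $n(e+1)$ coefficients of $X$ generate a field containing the one just mentioned. They are therefore algebraically independent over $\bQ$ and algebraic over $\bK$. It follows that there are only finitely many such $X$. Since distinct elements $A$ of $\Aut f$ give distinct solutions $A\BY$, the group $\Aut f$ is finite.

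Now suppose that $X$ is defined over $\bK$, and let $\partial$ be one of the derivations \eqref{derivations}. Then $f'(X)\partial X=0$ and $\deg\partial X\le e+1$. As $X$ is generic, $\partial X=0$. By Lemma \ref{descent}, each entry of $X$ is $p(\BY)/q(\BY)$ with $p$ and $q$ coprime polynomials over $\bQ$. Since this entry is a polynomial in $t$ of degree at most $e$, the same lemma shows that $q$ is constant and $\deg p\le1$. Thus $X=A\BY$ for an affine map $A$ over $\bQ$ with $f\circ A=f$, and $A$ is invertible because $X$ is generic.

Finally take the variety of pairs $(X,Y)$ in $\PP_e\times\PP_e$ with $f(X)=f(Y)$, and remove the graphs $X=AY$ for $A\in\Aut f$. We have shown that the generic fibre of the projection to $Y$ is finite and has no point over $\bK$. So the image of the rational points is thin.
\end{proof}

\begin{lemma}\label{multivector}
If $f$ is not rigid, then for some $r$ with $1\le r\le n-\rank f'$ there is a non-zero $w\in\bigwedge^r\bQ[x_1,\dots,x_n]^n$ of degree at most $r$ whose contraction with each gradient $\nabla f_i$ is zero.
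\end{lemma}

\begin{proof}
Take $e=n^2$. Let $U_j$ be the span over $\bK(t)$ of the vectors $V\in\bK[t]^n$ of degree at most $e+j$ with $f'(\BY)V=0$. Since $f$ is not rigid, $U_0\ne0$. Hence $U_j=U_{j+1}$ for some $j\le n-1$, and this space is stable under the derivations \eqref{derivations}. Let $V_1,\dots,V_r$ be a basis of it consisting of polynomial vectors of degree at most $e+j$. Each derivation maps $V_1\wedge\dots\wedge V_r$ to a multiple of itself, and so kills the ratios of its coordinates. By Lemma \ref{descent}, $V_1\wedge\dots\wedge V_r=c\,w(\BY)$, where $w$ has coprime entries in $\bQ[x_1,\dots,x_n]$ and $c\in\bK[t]$. The contractions of $w$ vanish, and
\[
e\deg w\le r(e+j)<(r+1)e.\qedhere
\]
\end{proof}

We turn to decomposable forms. Let $F$ be as in Theorem \ref{T1}. Write $F=L_1^{m_1}\cdots L_u^{m_u}$ with pairwise non-proportional linear forms $L_i$ over a Galois number field $K$. Let $\A$ be the algebra of complex matrices $A$ for which there are numbers $c_i(A)$ with $L_i\circ A=c_i(A)L_i$ for every $i$. It is stable under automorphisms of $\bC$, so $\A=E\otimes\bC$, where $E$ consists of the rational matrices in $\A$.

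\begin{lemma}\label{structure}
The algebra $E$ is $\bQ$ or an imaginary quadratic field, and $d>n$. If $E=\bQ$ then $F$ is rigid. Otherwise write $E=\bQ(J)$, where $J$ is an integer matrix whose square is a negative scalar. Then the following hold.
\begin{enumerate}
\item[(i)] We have $n=2m$ with $m\ge2$, and $F=G(\xi)G^*(\bar\xi)$. Here $\xi=(\xi_1,\dots,\xi_m)$ is a basis, defined over an imaginary quadratic field $k$, of one eigenspace of $J$ on linear forms, $\bar\xi$ is its conjugate, and $G$ and $G^*$ have degree $d/2$. Each $m_i$ is less than $d/2$.
\item[(ii)] For general $Y_0\in\PP_n(\bC)$, the only $V\in\PP_n(\bC)$ with $F'(Y_0)V=0$ are the constant multiples of $JY_0$.
\item[(iii)] Let $\G$ be the stabiliser of $F$ in $\GL_n(\overline\bQ)$. The maps $(\xi,\bar\xi)\mapsto(\lambda\xi,\lambda^{-1}\bar\xi)$ form a subgroup of finite index in $\G$. Points outside a proper closed subset of $\bA^n$ have trivial stabiliser in $\G$.
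\end{enumerate}
\end{lemma}

\begin{proof}
As $F$ is of finite type, it has no non-trivial rational zero. The common kernel of the $L_i$ is defined over $\bQ$, so it is zero. Hence $A\mapsto(c_i(A))$ embeds $\A$ in $\bC^u$. We have $F\circ A=\chi(A)F$ with $\chi(A)=\prod c_i(A)^{m_i}$. If $A\in E$ is non-zero, then $Ax\ne0$ for some rational $x$, and so $\chi(A)\ne0$. Therefore $E$ is a field. A unit $A$ of the order $E\cap M_n(\bZ)$ has $\chi(A)=\pm1$. Since $N_F(Z)$ is always finite, there are only finitely many units, and by Dirichlet's theorem $E$ is $\bQ$ or imaginary quadratic. We have $d\ge u\ge n$. If $d=n$ then $\dim\A=n$, so that $d=n=2$, which is excluded.

Let $Y_0\in\PP_n(\bC)$ be general. Then the $L_i(Y_0)$ are pairwise coprime of degree $n$, and the coefficient vectors of $Y_0$ span $\bC^n$. Suppose that $F'(Y_0)V=0$ with $V\in\PP_n(\bC)$. Then
\[
\sum_im_i\frac{L_i(V)}{L_i(Y_0)}=0,
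\]
so $L_i(V)=c_iL_i(Y_0)$ with constants $c_i$ satisfying $\sum m_ic_i=0$. Using $n$ independent forms $L_i$, we find that $V=AY_0$ for a constant matrix $A$. Since the coefficients of $Y_0$ span, $L_i\circ A=c_iL_i$ for all $i$. If $E=\bQ$ then $A$ is a scalar, necessarily zero, and $F$ is rigid.

Suppose that $E\ne\bQ$. The two eigenspaces of $J$ on linear forms are complex conjugate, and each $L_i$ lies in one of them. This gives the factorisation in (i). If $m=1$ then $F$ is a multiple of a power of a binary quadratic form. So $m\ge2$, and $G$ and $G^*$ each have at least two non-proportional factors, whence $m_i<d/2$. The algebra $\A$ consists of the maps $(\xi,\bar\xi)\mapsto(\lambda\xi,\mu\bar\xi)$, and the condition $\sum m_ic_i=0$ reads $\lambda+\mu=0$. This proves (ii).

The group $\G$ permutes the $L_i$ up to scalars. So it normalises $\A$, and $\G\cap\A$, which is given by $(\lambda\mu)^{d/2}=1$, has finite index in $\G$. As $m\ge2$, the finite group $\G/(\G\cap\A)$ acts faithfully on the space $\bP^{m-1}\times\bP^{m-1}$ of pairs $([\xi],[\bar\xi])$. Also $\G\cap\A$ acts freely where $\xi$ and $\bar\xi$ are non-zero. This proves (iii).
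\end{proof}

If $F$ is a form and $F(Ax+b)=F(x)$, then $F\circ A=F$, and so $F$ is invariant under translation by all multiples of $b$. If $F$ is rigid or of finite type this forces $b=0$. So $\Aut F$ consists of linear maps, as stated in the introduction.

\section{Proof of Theorem \ref{T2}}

We call a polynomial map $f$ \emph{almost injective} if there is a number $\delta>0$ such that, for each $B\ge1$, there is a set $\E\subset\B$ with $|\E|\ll B^{n-\delta}$ for which any two points of $\B\setminus\E$ with the same image under $f$ are equivalent.

Let $f$ satisfy \eqref{rigid} and let $\phi$ be the identity map. Apply Lemma \ref{kernels}(ii) with $M=f'$ and $g=1$; this fixes $e$. For all $y\in\B$ outside a set $\E_0$ of size $O(B^nT^{-1/5})$, the non-zero integer vectors killed by $f'(y)$ have norm at least $BT^3$. By Minkowski's theorem, a lattice of rank $r\ge1$ killed by $f'(y)$ has determinant $\gg B^rT^{3r}$. So for large $B$ the points outside $\E_0$ are good.

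Let $\E_1$ be the set of $x\in\B$ for which there is a good point $y$, not equivalent to $x$, with $f(y)=f(x)$. Let $Y\in\Y$ lie outside the thin set of Lemma \ref{identities}. By Lemma \ref{sections} with $g=1$, apart from $O(T^{1-\gamma})$ values of $\tau$ every $(\tau,y)\in S(Y)$ has $y=X(\tau)$ for one of $O(1)$ vectors $X\in\PP_e(\bQ)$. If $f(X)\ne f(Y)$, then $X$ accounts for only $O(1)$ values of $\tau$. If $f(X)=f(Y)$, then $X=AY$ with $A\in\Aut f$, and $y$ is equivalent to $Y(\tau)$. Therefore $Y(\tau)\in\E_1$ for only $O(T^{1-\gamma})$ values of $\tau$. We may suppose that $\gamma\le1/5$, and then Lemma \ref{sampling} gives $|\E_1|\ll B^nT^{-\gamma}$. On taking $\E=\E_0\cup\E_1$ we see that $f$ is almost injective.

If $x\in\B$ has the same image as an inequivalent point of $\B$, then $f(x)\in f(\E)$. For each element of $f(\E)$, its preimages in $\B\setminus\E$ lie in a single orbit of the finite group $\Aut f$. So the number of such $x$ is at most $(1+|\Aut f|)|\E|$. This completes the proof of Theorem \ref{T2}.

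\section{Proof of Theorems \ref{T1} and \ref{T3}}

We first deal with the decomposable forms to which Theorem \ref{T2} does not apply.

\begin{lemma}\label{torus}
Every form $F$ as in Theorem \ref{T1} is almost injective.
\end{lemma}

\begin{proof}
By Lemma \ref{structure} and Section 4 we may suppose that $E=\bQ(J)$ is imaginary quadratic. Enlarge $K$ so that it contains $k$. Let $\phi$ be a vector of integral quadratic forms whose entries are a basis for the span of the products $\xi_a\bar\xi_b$. Then
\[
F'(y)Jy=0\quad\text{and}\quad\phi'(y)Jy=0.
\]

We first show that most points are good for $(F,\phi)$. Let $M(y)$ be the linear map which sends $w\in\bigwedge^2\bZ^n$ to the pair consisting of $w\wedge Jy$ and the contraction of $w$ with $\nabla F(y)$. Let $Y_0\in\PP_n(\bC)$ be general, and suppose that $M(Y_0)U=0$ with $U$ a polynomial vector of degree at most $2n$. The entries of $JY_0$ are coprime, so $U=V\wedge JY_0$ for a polynomial vector $V$, and $F'(Y_0)V=0$. If $\deg V>n$, then the leading coefficient of $V$ is proportional to that of $JY_0$, and we can lower $\deg V$ by subtracting a multiple of $JY_0$. So we may take $\deg V\le n$, and then $U=0$ by Lemma \ref{structure}(ii). Thus Lemma \ref{kernels}(ii) applies with $g=2$ and $e_0=n$; this fixes $e$.

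If $F'(y)v=0$ then $M(y)(v\wedge Jy)=0$. Hence, for all but $O(B^nT^{-1/5})$ points $y\in\B$, every integer vector $v\notin\bQ Jy$ with $F'(y)v=0$ has $|v|\gg BT^3$. The number of $y\in\B$ for which $\bQ Jy$ contains a non-zero integer vector of norm less than $BT^{-1/2}$ is
\[
\ll\sum_{0<|v|<BT^{-1/2}}\frac B{|v|}\ll B^nT^{-1/2}.
\]
Let $y$ be any of the remaining points, and let $\Lambda$ be a lattice of rank $r$ which is killed by $F'(y)$ but not by $\phi'(y)$. Among $r$ independent vectors attaining its successive minima, at most one lies in $\bQ Jy$ and at least one does not. So $\det\Lambda\gg B^rT^{5/2}$, and $y$ is good when $B$ is large.

Each polynomial $L_i(\BY)$ is irreducible over $K(a_{ij})$. So by \cite[Chapter 9]{Ser} there is a thin subset of $\PP_e(\bQ)$ outside which the polynomials $L_i(Y)$ are irreducible over $K$, of degree $e$ and pairwise non-proportional, and the coefficient vectors of $Y$ span $\bQ^n$. Let $Y\in\Y$ lie outside this set, and apply Lemma \ref{sections} with $g=2$. Apart from $O(T^{1-\gamma})$ values of $\tau$, each $(\tau,y)\in S(Y)$ satisfies
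\begin{equation}\label{hermitian}
\xi(y)\bar\xi(y)^{\mathsf T}=H(\tau)
\end{equation}
for one of $O(1)$ matrices $H$ over $k[t]$ with $H^{\mathsf T}=\bar H$ and $\deg H\le2e+1$. By Lemma \ref{structure}(i) we have $F=\tilde F(\xi\bar\xi^{\mathsf T})$ for a polynomial $\tilde F$. After discarding $O(1)$ further values of $\tau$, we may suppose that the $2\times2$ minors of $H$ vanish identically, that $\tilde F(H)=F(Y)$ and that $H(\tau)\ne0$.

Then $H=c\,\Xi\bar\Xi^{\mathsf T}$, where $c\in k[t]$ and $\Xi\in k[t]^m$ has coprime entries. Thus $\deg\Xi\le e$ and
\[
F(Y)=c^{d/2}G(\Xi)G^*(\bar\Xi).
\]
Since each $m_i$ is less than $d/2$, the polynomial $c$ is constant. Let $X\in\PP_e(K)$ have coordinates $(c\,\Xi,\bar\Xi)$, so that $F(X)=F(Y)$. Comparing degrees, we see that each $L_j(X)$ has degree $e$. By unique factorisation, $L_j(X)=b_jL_{\pi(j)}(Y)$ for constants $b_j$ and a permutation $\pi$, with $m_{\pi(j)}=m_j$ and $\prod b_j^{m_j}=1$. As in the proof of Lemma \ref{structure}, it follows that $X=AY$ for a constant matrix $A$ with $L_j\circ A=b_jL_{\pi(j)}$ for all $j$. So $A\in\G$.

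By \eqref{hermitian}, $y$ is obtained from $AY(\tau)$ by a map $(\xi,\bar\xi)\mapsto(\lambda\xi,\lambda^{-1}\bar\xi)$. Hence $y\in\G Y(\tau)$. By Lemma \ref{sampling} there is $\delta>0$ such that, for all but $O(B^{n-\delta})$ points $x\in\B$, every good $y$ with $F(y)=F(x)$ lies in $\G x$. All but $O(B^{n-1})$ points $x\in\B$ have trivial stabiliser in $\G$. For these the element of $\G$ taking $x$ to $y$ is unique, so it is Galois invariant and lies in $\Aut F$. The lemma follows.
\end{proof}

Now let $F$ be any form as in Theorem \ref{T3}. It is almost injective and it satisfies \eqref{thunder}, this being elementary when $F$ is definite. Let $\eta$ be a small positive number and put
\[
B=Z^{\frac1d+\eta},\qquad\R=\{x\in\bR^n:|x|\le B,\ |F(x)|\le Z\}.
\]
We call a quantity \emph{negligible} if it is $O(Z^{n/d-\delta})$ for some $\delta>0$. For any fixed $c>0$ the quantity $B^{n-c}$ is negligible once $\eta$ is small enough. Only finitely many values of $c$ occur below, and none depends on $\eta$.

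In polar coordinates $nA_F$ is the integral of $|F|^{-n/d}$ over the unit sphere. By resolution of singularities, the set of $s$ for which $|F|^{-s}$ is integrable over the sphere is open. Hence, for some $\theta>0$, the set where $|F(x)|\le1$ and $|x|>Z^\eta$ has volume $O(Z^{-\theta\eta})$. So $\operatorname{vol}\R-A_FZ^{n/d}$ is negligible. By Davenport's lemma \cite{Dav}, each residue class modulo $q$ contains
\begin{equation}\label{davenport}
q^{-n}\operatorname{vol}\R+O(B^{n-1})
\end{equation}
points of $\R$, uniformly for $q\le B$. On comparing the case $q=1$ with \eqref{thunder}, we find that the number of integer points with $|F(x)|\le Z$ and $|x|>B$ is negligible.

Let $\E'$ consist of these points, the set $\E$ from the definition of almost injectivity, the origin, and the $O(B^{n-1})$ points of $\B$ with non-trivial stabiliser in $\Aut F$. Then $|\E'|$ is negligible. We shall see below that $\nu(x)$ is finite for $x\ne0$. If $x$ has trivial stabiliser, then its orbit contains exactly $\nu(x)$ integer points, and $\nu$ is constant on them. For a given $h$, the integer points of $\R\setminus\E'$ with $F(x)=h$ lie in one orbit, so the sum of $1/\nu$ over them is at most $1$. It equals $1$ if $h$ is counted by $R_F(Z)$ and does not lie in $F(\E')$. Therefore
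\begin{equation}\label{orbits}
R_F(Z)=\sum_{x\in\R\cap\bZ^n,\ x\ne0}\frac1{\nu(x)}+O(|\E'|).
\end{equation}

If $F$ is rigid then $\Aut F$ is finite, so $\nu$ is periodic modulo a common denominator of its elements. The mean value $W_F$ of $1/\nu$ is then a positive rational number, and \eqref{main} follows from \eqref{davenport} and \eqref{orbits}, with $C_F=W_FA_F$.

There remains the case in which $E$ is imaginary quadratic. By Lemma \ref{structure}(iii), $\Aut F$ is a finite union of cosets $A_iE^1$, where $E^1$ is the group of elements of $E$ of norm $1$. In particular it is a bounded set of matrices. Let $\mathcal O$ be the ring of integers of $E$ and put $\fL=\mathcal O\bZ^n$. For non-zero $x\in\bZ^n$ define an ideal $\fc(x)$ of $\mathcal O$ by $Ex\cap\fL=\fc(x)^{-1}x$. Then $\fa$ divides $\fc(x)$ if and only if $x\in\fa\fL$.

If $\zeta\in E^1$ and $A_i\zeta x\in\bZ^n$, then a fixed integer multiple of $\zeta$ lies in $\fc(x)^{-1}$. So there is a positive integer $q$, depending only on $F$, such that $qN(\fc(x))A$ is an integer matrix for each $A$ counted by $\nu(x)$. Let $\nu_\fc(x)$ be the number of $A\in\Aut F$ for which both $qN(\fc)A$ and $Ax$ are integral. Then $\nu_\fc$ is bounded, positive and periodic modulo $qN(\fc)$, and $\nu(x)=\nu_{\fc(x)}(x)$. Hence
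\begin{equation}\label{mobius}
\frac1{\nu(x)}=\sum_{\fc,\fd\,:\ x\in\fc\fd\fL}\frac{\mu(\fd)}{\nu_\fc(x)}.
\end{equation}

Because the class number of $E$ is finite, $\fa\fL$ contains $O(B^nN(\fa)^{-m})$ non-zero points of norm at most $B$. Put $Q=B^{1/(n+3)}$. Since $m\ge2$, the terms of \eqref{mobius} with $N(\fc\fd)>Q$ contribute $O(B^nQ^{-1/2})$ to \eqref{orbits}. Each term of \eqref{mobius} is periodic modulo $qN(\fc\fd)$ and has mean value $O(N(\fc\fd)^{-m})$. Let $W_F$ be the sum of these mean values. Applying \eqref{davenport} to the terms with $N(\fc\fd)\le Q$, we find that the sum in \eqref{orbits} is
\[
W_F\operatorname{vol}\R+O\big(B^nQ^{-1/2}+B^{n-1}Q^{n+2}\big),
\]
and the error term is negligible. The same calculation for a box shows that $W_F$ is the mean value of $1/\nu$. For a large constant $Q_0$, the points with $N(\fc(x))\le Q_0$ have positive lower density, and $\nu$ is bounded on them. So $W_F>0$. This completes the proof of Theorems \ref{T1} and \ref{T3}.

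\section{Proof of Corollaries \ref{C1} and \ref{C2}}

Let $F$ be as in Corollary \ref{C1}, and put $L=\sum\omega_ix_i$. The space $L(\bQ^n)$ has dimension less than $d$, so it contains no non-zero multiple of a subfield of $K$ other than $\bQ$. By Schmidt's theorem \cite{Sch}, $F$ is of finite type. Since $\omega_2/\omega_1$ generates $K$, the $d$ conjugates of $L$ are pairwise non-proportional. As $d\ge3$, Theorem \ref{T1} applies.

An element $A$ of $\Aut F$ permutes these conjugates up to scalars, and the permutation commutes with the Galois action. It therefore comes from an automorphism of $K$. The fixed field of a non-trivial automorphism would be $\bQ$, and $K$ is not Galois, so the permutation is trivial. Thus $L\circ A=cL$ with $c\in K$, and $L(\bQ^n)$ is a vector space over $\bQ(c)$. As $n<d$, the number $c$ is rational, and $c^d=1$. Hence $\Aut F$ is trivial when $d$ is odd and is $\{\pm I\}$ when $d$ is even. Corollary \ref{C1} now follows from Theorem \ref{T3}.

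Let $f$ be as in Corollary \ref{C2}. Let $I$ be the ideal generated by the $k\times k$ minors of the Jacobian matrix of $F_1,\dots,F_k$, and let $\Sigma$ be the cone which it defines. The forms $F_i$ have no non-zero common zero on $\Sigma$, so they define a finite map from $\Sigma$ to $\bA^k$. By Sard's theorem its image has dimension at most $k-1$. Hence $I$ has codimension at least $n-k+1$. In particular $f'$ has rank $k$.

Suppose that $f$ is not rigid. Let $w$ and $r\le n-k$ be given by Lemma \ref{multivector}, and let $w_0$ be the homogeneous part of $w$ of highest degree. Its contraction with each $\nabla F_i$ is zero. Put $R=\bQ[x_1,\dots,x_n]$. Since $I$ has grade $n-k+1$, the complex $\mathcal C^r$ of the Eagon--Northcott family is a resolution; see \cite[Theorem A2.10]{Eis}. In particular the sequence
\[
\textstyle\bigwedge^{k+r}R^n\longrightarrow\bigwedge^rR^n\longrightarrow\big(\bigwedge^{r-1}R^n\big)^k
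\]
is exact, where the first map is contraction with $\nabla F_1\wedge\dots\wedge\nabla F_k$ and the second is contraction with each $\nabla F_i$ in turn. So the coordinates of $w_0$ lie in $I$, and by \eqref{subcritical}
\[
\deg w_0\ge d_1+\dots+d_k-k>n-k\ge r.
\]
This contradicts Lemma \ref{multivector}, and Corollary \ref{C2} follows.

\end{document}
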